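\documentclass[12pt]{iopart}

\begin{document}

\title[Least amount of exotic matter in a traversable wormhole]
{The least amount of exotic matter in a traversable wormhole surrounded by a thin shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We determine how much violation of the null energy condition is needed by a static, spherically symmetric wormhole of throat radius $r_0$, joined at a radius $a$ to a vacuum exterior with mass $M\geq0$ and cosmological constant $\Lambda$. The form function, the redshift function and the surface stresses are arbitrary, and all null directions are counted. The amount of exotic matter can be made arbitrarily small if and only if $r_0$ does not exceed the black hole radius of the exterior metric. For larger throats we find its infimum in closed form. In the volume measure of Visser, Kar and Dadhich it is $r_0/2-M-\Lambda r_0^3/6$ on each side, with an explicit correction when $\Lambda a^3>3M$. In the Killing energy measure, for $\Lambda\geq0$ or $a\leq2r_0$, it is approached by placing the exotic matter on the junction surface as a shell of negative dust. We also give the necessary and sufficient condition for a shell with prescribed stresses to enclose a wormhole with arbitrarily little exotic matter.

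\end{abstract}

\pacs{04.20.-q, 04.20.Cv, 04.20.Jb, 04.40.-b}

\maketitle

\section{Introduction}

Morris and Thorne \cite{Morris} showed that a static wormhole can only be held open by exotic matter, that is, by matter violating the null energy condition (NEC). Much subsequent work has aimed at using as little of it as possible. Visser's cut and paste construction \cite{Visser} confines it to the throat. Visser, Kar and Dadhich \cite{VKD,KDV} measured it by a volume integral, and gave examples in which this integral is arbitrarily small. In their examples the throat lies at the Schwarzschild radius of the total mass. Nandi, Zhang and Kumar \cite{NZK} proposed the measure $\sqrt{-g}\,d^3x$ instead, and asked for a minimum principle that does not rely on particular geometries. Zaslavskii \cite{Zaslavskii} restricted the integral to the region where the violation occurs, and Fewster and Roman \cite{FR} confronted such models with quantum inequalities.

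A related strategy is to end the wormhole at a finite radius and join it to a vacuum exterior by the Darmois-Israel formalism \cite{Israel,LLQ}. Lobo \cite{Lobo} computed the stresses of the resulting shell for an arbitrary cosmological constant, and found parameter regions in which the shell obeys the weak and null energy conditions. Dust shells were treated in \cite{LoboDust}. These results concern the shell alone. They do not say how much exotic matter must lie behind a given shell, nor whether an ordinary shell reduces the total.

Several bounds are known in neighbouring problems. Ida and Hayward \cite{IH} estimated the negative energy of a wormhole in terms of quantities at its horizon. For a throat of radius $r_0$ and $\Lambda=0$, the mass formula $\int 4\pi r^2\rho\,dr=M-r_0/2$ \cite{VKD} bounds the negative energy density, and Hafemann and Kontou \cite{HK} obtained a Penrose inequality corrected by the integrated violation of the dominant energy condition. Neither of these two relations bounds the violation of the NEC, because a negative vacuum energy of any size respects that condition. When the NEC holds everywhere, the Penrose inequality for static spherical black holes was proved by Yang, Li and Cai \cite{YLC} and, with anti-de Sitter asymptotics, by Xiao and Yang \cite{XY}. Recently, Choi and Grady \cite{CG} minimized exactly the tangential NEC violation of a layer between two Schwarzschild regions, within the ansatz $p_r=-\rho$ and without a throat.

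Here we minimize the NEC violation over all static, spherically symmetric wormholes with a given throat radius and a given exterior, interior and shell together. To our knowledge this minimum has not been determined before. For $\Lambda=0$ and $M\geq0$ the simplest consequence is the sharp inequality
\begin{equation}\label{penrose}
M+E\geq\frac{r_0}{2}\,,
\end{equation}
where $E$ is the amount of exotic matter on one side, in either of the two measures above. The main step is to write the Einstein equations as a monotone system. A classical comparison theorem then reduces the problem to isotropic exotic matter, and the reduced problem is solved by exhibiting its value function, as in optimal control theory.

The paper is arranged as follows. Sections 2 and 3 describe the interior and exterior solutions, and section 4 the junction conditions and a family of trial wormholes. In section 5 we derive the lower bounds, show that the trial wormholes saturate them, and specialize to the three signs of $\Lambda$ and to prescribed surface stresses. Section 6 contains the conclusions.

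\section{Interior solution}

In terms of the proper radial distance $l$, increasing outwards, the metric is
\begin{equation}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2\,(d\vartheta^2+\sin^2\vartheta\,d\phi^2)\,.
\end{equation}
The redshift and form functions of \cite{Morris} are given by $N=e^{\Phi}$ and $dr/dl=\sqrt{1-b/r}$. We shall use the dimensionless quantities
\begin{equation}
h=\frac{dr}{dl}\,,\qquad A=\frac{r}{N}\frac{dN}{dl}\,,\qquad q=h-A\,,\qquad C=h+A\,.
\end{equation}
Gravity is attractive where $A>0$, and $q$ vanishes on photon spheres. With $G=c=1$ and a dot for $d/dl$, the energy density and the radial and tangential pressures are
\begin{eqnarray}
8\pi\rho&=&\frac{1-h^2}{r^2}-\frac{2\dot h}{r}-\Lambda\,,\\
8\pi p_r&=&\frac{h^2-1}{r^2}+\frac{2h\dot N}{rN}+\Lambda\,,\\
8\pi p_t&=&\frac{\ddot N}{N}+\frac{h\dot N}{rN}+\frac{\dot h}{r}+\Lambda\,.
\end{eqnarray}
Adding the first equation to each of the others gives
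\begin{equation}\label{field}
dh=\frac{hA}{r}\,dl+\alpha\,,\qquad dq=\frac{1-2hq+q^2}{r}\,dl+\beta\,,
\end{equation}
where $\alpha=-4\pi r(\rho+p_r)\,dl$ and $\beta=-8\pi r(\rho+p_t)\,dl$. Inequalities between differentials always refer to the outward direction.

For the null vector $k^{\hat\mu}=(1,\cos\psi,\sin\psi,0)$ we have $T_{\hat\mu\hat\nu}k^{\hat\mu}k^{\hat\nu}=(\rho+p_r)\cos^2\psi+(\rho+p_t)\sin^2\psi$. The largest violation of the NEC seen by a static observer is therefore
\begin{equation}
\epsilon=\max\{0,\,-(\rho+p_r),\,-(\rho+p_t)\}\,.
\end{equation}
Put $\nu=4\pi r\epsilon\,dl=\max\{0,\alpha,\beta/2\}$. Integrating with the measures of \cite{VKD} and \cite{NZK}, respectively, we obtain the volume quantifier and the Killing quantifier,
\begin{equation}\label{quantifiers}
\fl E_{\rm V}=\int4\pi r^2\epsilon\,dr=\int rh\,\nu\,,\qquad
E_{\rm K}=\int4\pi r^2\epsilon\,N\,dl=\int rN\,\nu\,.
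\end{equation}
They differ from the integrals of \cite{VKD,NZK} in two respects. Ordinary matter is not allowed to cancel exotic matter, and non-radial null directions are included. Section \ref{prescribed} shows that there is no positive lower bound if the latter are left out.

We assume only that $r$ and $N$ are positive, continuous and piecewise $C^2$, so that finitely many thin shells are allowed. The throat, of radius $r_0$, is the first sphere at which $h$ ceases to be positive as one moves inwards. The integrals (\ref{quantifiers}) run from the throat to the junction radius $a>r_0$. Nothing is assumed beyond the throat, and for a wormhole with two ends our bounds apply to each side.

\section{Exterior solution}

For $r>a$ the spacetime is a vacuum, with
\begin{equation}
N^2=h^2=g(r)=1-\frac{2M}{r}-\frac{\Lambda}{3}r^2\,,\qquad g(a)>0\,.
\end{equation}
We take $M\geq0$ and denote the black hole radius by $r_b$, with $r_b=0$ if $M=0$. For $r_0<a$, one has $g(r_0)>0$ exactly when $r_0>r_b$. On the outer side of the junction,
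\begin{equation}\label{extdata}
\fl A=\frac{M/a-\Lambda a^2/3}{\sqrt{g(a)}}\,,\qquad
q=\frac{1-3M/a}{\sqrt{g(a)}}\,,\qquad
C=\frac{1-M/a-2\Lambda a^2/3}{\sqrt{g(a)}}\,.
\end{equation}

Metrics of the same form are also useful in the interior. Given any sphere of radius $r$ with $h>0$, define
\begin{equation}\label{osc}
\fl m=\frac{r}{3}(1-hq)\,,\qquad K=\frac{1+h^2-2hC}{3r^2}\,,\qquad
f(R)=1-\frac{2m}{R}-KR^2\,.
\end{equation}
Then $f(r)=h^2$ and $rf'(r)/2=m/r-Kr^2=hA$. Continuing (\ref{field}) from this sphere with $\alpha=\beta=0$ gives $h^2=f$, with $m$, $K$ and $h/N$ constant. The source is a vacuum energy $\rho=-p_r=-p_t=(3K-\Lambda)/8\pi$, for which $\epsilon=0$. We call this the vacuum continuation. In the exterior, $m=M$, $K=\Lambda/3$ and $f=g$.

Since $(f/R^2)'=2(3m-R)/R^4$, the function $f/R^2$ has no local minimum. Thus, for $r_0<r$, if $f(r_0)>0$ then $f>0$ on $[r_0,r]$, and if $f(r_0)=0$ then $f'(r_0)>0$. With $x=r_0/r$, the sign of $f(r_0)$ is that of
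\begin{eqnarray}
B\equiv3xf(r_0)&=&3x^3h^2+2(1-x^3)hq-(1-x)^2(2+x)\label{Bq}\\
&=&(4-x^3)h^2-2(1-x^3)Ch-(1-x)^2(2+x)\,.\label{BC}
\end{eqnarray}

\section{Junction conditions}

\subsection{The surface stresses}

Let $[\,\cdot\,]$ denote the outer value minus the inner value at a shell of radius $r$. The extrinsic curvature has components $A/r$ along the time direction and $h/r$ along the sphere, so the Lanczos equations \cite{Israel} give
\begin{equation}\label{lanczos}
\sigma=-\frac{[h]}{4\pi r}\,,\qquad {\cal P}=\frac{[C]}{8\pi r}\,,\qquad
\sigma+{\cal P}=-\frac{[q]}{8\pi r}\,.
\end{equation}
With (\ref{extdata}) these are the stresses found in \cite{Lobo}, whose redshift parameter $\zeta=1+a\Phi'(a)$ is the inner value of $C/h$.

If $r(l)$ and $N(l)$ are smoothed by convolution with a narrow even bump, then in the limit of zero width $(h,q)$ crosses the layer along a straight segment at fixed $r$ and $N$. We therefore treat a shell as such a segment, with $dl=0$, $\alpha=dh$ and $\beta=dq$. Its contribution to (\ref{quantifiers}) is
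\begin{equation}
4\pi r^2\max\{0,-\sigma,-(\sigma+{\cal P})\}\,,
\end{equation}
multiplied by $N$ for $E_{\rm K}$ and by the mean of the two values of $h$ for $E_{\rm V}$. It vanishes exactly when the shell obeys the weak energy condition (WEC). For a shell at the throat, only the part of the segment with $h\geq0$ belongs to the side under study.

\subsection{Dust shells}\label{dust}

A shell has ${\cal P}=0$ when $C$ is continuous. We say that a dust shell has strength $w$ if the outer values $(h,q)$ become $(h-w,q-2w)$ inside, so that $\sigma=-w/4\pi r$. Put $s=1+x+x^2$. At fixed $C$, the larger root of (\ref{BC}), regarded as a quadratic in $h$, is
\begin{equation}\label{H}
H=\frac{1-x}{4-x^3}\left(sC+\sqrt{s^2C^2+(4-x^3)(2+x)}\,\right).
\end{equation}
It is positive for $x<1$, and the other root is then negative. Hence $B$ has the sign of
\begin{equation}
\Delta=h-H\,.
\end{equation}
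Behind a dust shell of strength $\Delta$, the vacuum continuation has a horizon exactly at $r_0$. By (\ref{osc}), the value of $Kr^2$ behind this shell is
\begin{equation}\label{kappa}
\kappa=\frac{1+H^2-2HC}{3}\,,
\end{equation}
and the equation $B=0$ gives
\begin{equation}\label{Hkappa}
H^2=(1-x)(1-\kappa s)\,,\qquad 2H(C-H)=x-\kappa(2+x^3)\,.
\end{equation}

\subsection{Trial wormholes}\label{trial}

Place a dust shell of strength $w<\Delta$ at $r=a$. The vacuum continuation behind it has a function $f_-$ that is positive on $[r_0,a]$. Cut it at $r_0$ and glue on a mirror image. Half of the resulting throat shell is the segment from $(0,0)$ to $(h_0,q_0)$, where $h_0^2=f_-(r_0)$. If $f_-'(r_0)\geq0$, then $q_0\leq h_0$, so that $\nu=dh$ on this segment. Writing $w_+=\max\{w,0\}$, we find
\begin{eqnarray}
E_{\rm V}&=&\frac{a}{2}\left(h^2-(h-w_+)^2\right)+\frac{r_0f_-(r_0)}{2}\,,\label{trialV}\\
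E_{\rm K}&=&Naw_++\frac{Nr_0f_-(r_0)}{h-w}\,,\label{trialK}
\end{eqnarray}
where $N$ and $h$ are the outer values at $a$. As $w\uparrow\Delta$, we have $f_-(r_0)\to0$ and $h-w\to H>0$, while $f_-'(r_0)$ has a positive limit by section 3. The formulae then apply, and the throat terms tend to zero.

The throat shell may be smoothed as above, with an arbitrarily small change in $E_{\rm V}$ and $E_{\rm K}$. The resulting shift of the throat radius is removed by adding to $r(l)$ a small multiple of a fixed cutoff function equal to one near the throat. The infima found below are therefore the same for wormholes with a smooth throat.

\section{The least amount of exotic matter}

Fix $0<r_0<a$ and values of $(N,h,q)$, with $N,h>0$, on the outer side of the sphere $r=a$. Let ${\cal E}_{\rm V}$ and ${\cal E}_{\rm K}$ be the infima of (\ref{quantifiers}) over all wormholes with these data, a shell at $a$ being allowed and counted. The data are arbitrary until section \ref{explicit}.

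\subsection{Reduction to isotropic exotic matter}\label{reduction}

Introduce
\begin{equation}
X=\frac{Nh}{r^2}\,,\qquad Z=Nrq\,,\qquad y=\frac{h}{N}\,.
\end{equation}
Using $dr=h\,dl$ and $dN=NA\,dl/r$, equations (\ref{field}) become
\begin{equation}\label{XZy}
\fl dX=-\frac{2Z}{r^4}\,dr+\frac{Nr\alpha}{r^3}\,,\qquad
dZ=\frac{dr}{y}+Nr\beta\,,\qquad
dy=\frac{y\,Nr\alpha}{r^3X}\,.
\end{equation}
Take any wormhole with the given data, and describe it by a parameter $u\in[0,u_1]$ that increases inwards from the outer side of the junction to the throat, each shell occupying an interval. Let $v=-dr/du\geq0$, and write the chosen quantifier as $E=\int e\,du$ with $e\geq0$. Then $Nr\nu=y^{-j}e\,|du|$, where $j=1$ for $E_{\rm V}$ and $j=0$ for $E_{\rm K}$. Since $\alpha\leq\nu$ and $\beta\leq2\nu$,
\begin{equation}\label{system}
\fl \frac{dX}{du}\geq\frac{2vZ}{r^4}-\frac{e}{y^jr^3}\,,\qquad
\frac{dZ}{du}\geq-\frac{v}{y}-\frac{2e}{y^j}\,,\qquad
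\frac{dy}{du}\geq-\frac{y^{1-j}e}{r^3X}\,.
\end{equation}
Regard $r$, $v$ and $e$ as given functions of $u$. On the convex domain $X>0$, $y>0$, each right-hand side is a non-decreasing function of the other two unknowns.

Kamke's comparison theorem \cite{Kamke,Smith} states that, for a system with this property, a solution of the inequalities dominates componentwise the solution of the corresponding equations with the same initial values, as long as both exist. Indeed, their difference obeys a linear differential inequality whose matrix has non-negative off-diagonal entries, and the fundamental matrix of such a system is non-negative.

Let $(\tilde X,\tilde Z,\tilde y)$ solve (\ref{system}) with equality signs and the same initial values, on its maximal interval $[0,u_*)$, with $u_*\leq u_1$. It defines a geometry through $\tilde N^2=r^2\tilde X/\tilde y$, $\tilde h^2=r^2\tilde X\tilde y$, $\tilde q=\tilde Z/(\tilde Nr)$ and $d\tilde l=dr/\tilde h$. This geometry obeys (\ref{field}) with $\alpha=\beta/2=\nu$, that is, with isotropic pressure and $\rho+p\leq0$. We call it the isotropic solution. On every interval of $u$ it contains the same amount of exotic matter as the original wormhole. We claim that, along some sequence $u\to u_*$,
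\begin{equation}\label{end}
\tilde h\to0\,,\qquad\mbox{and also}\quad\tilde N\tilde h\to0\quad\mbox{if }j=0\,.
\end{equation}

To see this, note that $\tilde y$ and $\tilde Z$ are non-increasing, so $\tilde X$ is bounded above. If $u_*=u_1$, the claim follows from $\tilde X\leq X$, since $X$ vanishes at the throat. If $u_*<u_1$, then $\tilde X$ and $\tilde y$ cannot both be bounded away from zero, for $\tilde Z$ would then be bounded and the solution could be continued. Thus $\inf\tilde h=0$. For $j=0$, a positive lower bound on $\tilde X$ implies one on $\tilde y$ by the third equation, so $\inf\tilde X=0$. This proves (\ref{end}).

\subsection{Arbitrarily small amounts of exotic matter}

Suppose that $B\leq0$ at $a$, so that $\Delta\leq0$. The trial wormholes then have $w<0$, and their junction shell consists of ordinary dust. Letting $w\uparrow\Delta$ in (\ref{trialV}) and (\ref{trialK}) gives ${\cal E}_{\rm V}={\cal E}_{\rm K}=0$.

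Suppose that $B>0$. The vacuum continuation $(X_0,Z_0,y_0)$ solves the equations with $e=0$, and $X_0=f/(y_0r^2)\geq2\eta$ on $[r_0,a]$ for some $\eta>0$. As long as $\tilde X\geq\eta$ and $\tilde y\geq y_0/2$, we may integrate the third, second and first equations in turn. This bounds $y_0-\tilde y$, $Z_0-\tilde Z$ and $X_0-\tilde X$ by $c_0E$, with $c_0>0$ depending only on the data. If $c_0E<\min\{\eta,y_0/2\}$, the two lower bounds persist up to $u_*$, contradicting (\ref{end}). Thus $E$ has a positive lower bound. We conclude that, {\it for arbitrary data,}
\begin{equation}\label{threshold}
{\cal E}_{\rm V}=0\quad\Longleftrightarrow\quad{\cal E}_{\rm K}=0\quad\Longleftrightarrow\quad B\leq0\,.
\end{equation}

\subsection{Properties of the isotropic solution}\label{properties}

From now on $B>0$ at $a$. We drop the tildes, and follow the isotropic solution inwards for as long as $\Delta>0$. Equations (\ref{field}) and (\ref{osc}) give
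\begin{eqnarray}
&&dh=A\,\frac{dr}{r}+\nu\,,\qquad dC=\left(4C-2h-\frac{1+C^2}{h}\right)\frac{dr}{r}\,,\label{iso1}\\
&&dm=-\frac{r}{3}(q+2h)\,\nu\,,\qquad dK=-\frac{2A}{3r^2}\,\nu\,,\label{iso2}\\
&&d(rh^2)=(1-3Kr^2)\,dr+2rh\,\nu\,.\label{iso3}
\end{eqnarray}
The matter term is absent from $dC$, and hence from $dH$. For $x<1$, implicit differentiation of $B=0$ yields
\begin{equation}\label{theta}
\theta\equiv\frac{\partial H}{\partial C}=\frac{(1-x^3)H}{(4-x^3)H-(1-x^3)C}\,,\qquad0<\theta<\frac12\,.
\end{equation}
The bounds hold because $B=0$ implies $(1-x^3)C<(2-x^3/2)H$. At $x=1$ only a throat shell can remain, on which $dr=0$ and $H=0$, so the coefficients of $dr$ below are needed only for $x<1$.

If $h=H$ at some radius, the vacuum continuation has $h=H$ at all neighbouring radii, and so $r\,dH/dr=C-H$. For other values of $h$ only $dC$ changes, and (\ref{iso1}) gives
\begin{equation}\label{dH}
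r\frac{dH}{dr}=C-H+\frac{\theta\,\Delta\,\Gamma}{hH}\,,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=1+C^2-2hH=\frac{3m}{r}+hA+A^2+2h\Delta\,.
\end{equation}
By (\ref{Hkappa}), $rH^2=r-r_0-(r^3-r_0^3)\kappa/r^2$. Using (\ref{kappa}) and (\ref{dH}), we obtain
\begin{equation}\label{dkappa}
\fl \frac{d(rH^2)}{dr}=1-3\kappa+\frac{2\theta\Delta\Gamma}{h}\,,\qquad
(r^3-r_0^3)\,\frac{d}{dr}\left(\frac{\kappa}{r^2}\right)=-\frac{2\theta\Delta\Gamma}{h}\,.
\end{equation}
Three consequences will be needed.

{\it a. The condition $m\geq0$ is preserved inwards.} Where $m<0$ we have $hq>1$, so $q>0$, and by (\ref{iso2}) $m$ cannot decrease inwards.

{\it b. If $m\geq0$ and $K\geq0$, then $\kappa\geq0$.} In this case $H<h\leq1$, and hence $2C\leq(1+h^2)/h\leq(1+H^2)/H$.

{\it c. If $m\geq0$, the condition $\kappa\geq0$ is preserved inwards.} Where $\kappa<0$ we have $K<0$ by the previous property. Then $hA=m/r-Kr^2>0$ and $\Gamma>0$, so by (\ref{dkappa}) $\kappa/r^2$ cannot decrease inwards.

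\subsection{The volume quantifier}\label{volume}

Assume $m\geq0$ at $a$. For $0\leq w\leq\Delta$, the right-hand side of (\ref{trialV}), with the shell at a general radius $r$, is by (\ref{BC})
\begin{equation}
S(w)=\frac{r_0f(r_0)}{2}+\frac{r}{6}(1-x^3)\,w\,(2A+w)\,.
\end{equation}
Its minimum lies at $w_*=\min\{\Delta,\max\{0,-A\}\}$, and equals
\begin{equation}\label{UV}
\fl U_{\rm V}=\frac{r_0f(r_0)}{2}-\frac{r}{6}(1-x^3)\left(\min\{A,0\}^2-\min\{A+\Delta,0\}^2\right).
\end{equation}
This is a $C^1$ function of $(r,h,C)$. It vanishes when $\Delta=0$, and $U_{\rm V}\leq S(\Delta)\leq rh^2/2$. We now show that along the isotropic solution
\begin{equation}\label{dUV}
dU_{\rm V}\leq rh\,\nu=dE_{\rm V}\,.
\end{equation}
The coefficient of $\nu$ in $dU_{\rm V}$ is $\partial U_{\rm V}/\partial h$ at fixed $r$ and $C$. The coefficient of $dr$ is the derivative along the vacuum continuation.

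{\it a. The case $A\geq0$.} Here $U_{\rm V}=r_0f(r_0)/2=rB/6$. The coefficient of $dr$ vanishes, and that of $\nu$ is $rh-r(1-x^3)A/3\leq rh$.

{\it b. The case $-\Delta\leq A\leq0$.} Here $U_{\rm V}=r_0f(r_0)/2-(r^3-r_0^3)A^2/(6r^2)$, and the coefficient of $\nu$ is $rh$. Along the vacuum continuation, $-A/r=(Kr-m/r^2)/h$. Since $Kr^3\geq m\geq0$, the numerator is non-negative and non-decreasing, while $dh/dr=A/r\leq0$. Thus $A^2/r^2$ is non-decreasing, and the coefficient of $dr$ is non-positive.

{\it c. The case $A\leq-\Delta$.} Here $U_{\rm V}=r(h^2-H^2)/2$, and the coefficient of $\nu$ is again $rh$. Equations (\ref{osc}) and (\ref{kappa}) give $3\kappa-3Kr^2=\Delta(2A+\Delta)$. By (\ref{iso3}) and (\ref{dkappa}), the coefficient of $dr$ is
\begin{equation}
\frac{\Delta}{2}\left(2A+\Delta-\frac{2\theta\Gamma}{h}\right)\leq\frac{\Delta}{2}\,(A+\Delta)\leq0\,,
\end{equation}
where we used $\Gamma\geq hA$, $A<0$ and $2\theta<1$.

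This proves (\ref{dUV}). Going inwards, either $\Delta$ reaches zero, or (\ref{end}) applies. In both cases $U_{\rm V}$ becomes arbitrarily small, so integration of (\ref{dUV}) gives $E_{\rm V}\geq U_{\rm V}(a)$.

The trial wormholes saturate this bound. If $w_*=\Delta$, let $w\uparrow\Delta$. If $w_*<\Delta$, take $w=w_*$. Behind the shell we then have $A\geq0$ and, by section \ref{properties}, $m\geq0$. Hence $f_-'(R)=2R(m/R^3-K)\geq0$ for $R\leq a$, and (\ref{trialV}) applies. Thus, {\it if $B>0$ and $m\geq0$ at $a$, then}
\begin{equation}\label{resultV}
{\cal E}_{\rm V}=U_{\rm V}(a)\,.
\end{equation}

\subsection{The Killing quantifier}\label{killing}

Consider $U_{\rm K}=Nr\Delta$, which vanishes when $\Delta=0$ and is at most $Nrh$. From (\ref{iso1}), (\ref{dH}) and $dN=NA\,dr/(rh)$,
\begin{equation}\label{dUK}
\fl dU_{\rm K}=Nr\,\nu+\frac{N\Delta}{h}\,F\,dr\,,\qquad
F=C-(1-2\theta)h-\frac{\theta(1+C^2)}{H}\,.
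\end{equation}
Since $\theta<1/2$ and $h>H$, $F$ is bounded above by its value $F_0$ at $h=H$. Put $\bar A=C-H$. Using (\ref{theta}),
\begin{equation}
\fl F_0=-\frac{J}{3H-(1-x^3)\bar A}\,,\qquad
J=(1-x^3)(1-H^2+2\bar A^2)-(1+2x^3)H\bar A\,.
\end{equation}
The denominator is that of (\ref{theta}), and is positive. Now eliminate $H^2$ and $H\bar A$ by (\ref{Hkappa}), and write $z=1-\kappa s>0$. The result is $J=(1-x)L/(2z)$, with
\begin{eqnarray}
\fl L=x(1+2x+3x^2)+\kappa\,(4-x-6x^2-10x^3-8x^4-6x^5)+3x^3s^2\kappa^2\nonumber\\
=xz\,(1+2x+3x^2z)+\kappa\,(1-x)(2+x)^2\,.\label{L}
\end{eqnarray}
Clearly $L>0$ if $\kappa\geq0$. If $\kappa<0$, then $z>1$ and $\kappa=-(z-1)/s$. From $z>z-1$ and $z^2\geq4(z-1)$ we get
\begin{equation}
L\geq(z-1)\left(x(1+2x+12x^2)-\frac{4-3x^2-x^3}{s}\right).
\end{equation}
The second factor increases with $x$ and equals $5/7$ at $x=1/2$. So $L>0$ for every $\kappa$ when $x\geq1/2$.

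It follows that $F<0$ along the whole isotropic solution if $a\leq2r_0$. By section \ref{properties}, the same is true if $m\geq0$ and $\kappa\geq0$ at $a$. In either case $dU_{\rm K}\leq dE_{\rm K}$, and integrating as before, with (\ref{end}) for $j=0$, gives $E_{\rm K}\geq U_{\rm K}(a)$. The limit $w\uparrow\Delta$ in (\ref{trialK}) gives the reverse inequality for the infimum. Thus, {\it if $B>0$, and either $a\leq2r_0$ or $m\geq0$ and $\kappa\geq0$ at $a$, then}
\begin{equation}\label{resultK}
{\cal E}_{\rm K}=Na\,(h-H)\,.
\end{equation}
The conditions on $m$ and $\kappa$ hold, in particular, whenever $m\geq0$ and $K\geq0$.

\subsection{Results for a vacuum exterior}\label{explicit}

We now insert the exterior data, so that $B=3xg(r_0)$ with $x=r_0/a$. By (\ref{threshold}), {\it the amount of exotic matter can be made arbitrarily small if and only if $r_0\leq r_b$.} For $r_0>r_b$, equation (\ref{resultK}) reads
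\begin{equation}\label{EKext}
{\cal E}_{\rm K}=a\sqrt{g(a)}\left(\sqrt{g(a)}-H\right),
\end{equation}
with $H$ given by (\ref{H}) and $C$ by (\ref{extdata}).

We also have ${\cal E}_{\rm K}\geq{\cal E}_{\rm V}$ for every $\Lambda$. Indeed, the isotropic solution for $j=0$ has $y\leq1$, so its own volume quantifier is at most $E_{\rm K}$, and the argument of section \ref{volume} applies to it. The results for the three signs of $\Lambda$ are collected in table \ref{t1}.

\subsubsection{Schwarzschild solution.}

For $\Lambda=0$ we have $A\geq0$, and for $r_0>2M$
\begin{equation}
{\cal E}_{\rm V}=\frac{r_0}{2}-M\,,
\end{equation}
whatever the junction radius. This proves (\ref{penrose}) for both quantifiers. The minimum is attained at $w=0$, which is Visser's thin-shell wormhole \cite{Visser}. A massless wormhole with $r_0=1\,$m therefore needs about $6.7\times10^{26}\,$kg of exotic matter or more on each side, for any redshift function.

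For the Killing quantifier, (\ref{EKext}) holds for all $a$. Since $F<0$, it decreases strictly with $a$, from $r_0-2M$ as $a\to r_0$ to $r_0/2-M$ as $a\to\infty$. The first value is that of Visser's wormhole, which is thus not optimal in this measure for any $a>r_0$. For example, $M=0$ and $a=2r_0$ give $H=(7+\sqrt{204})/31$ and ${\cal E}_{\rm K}\simeq0.627\,r_0$.

\subsubsection{Schwarzschild-de Sitter solution.}

For $\Lambda>0$, equation (\ref{EKext}) again holds for all $a$. If $\Lambda a^3\leq3M$, then $A\geq0$ and ${\cal E}_{\rm V}=r_0g(r_0)/2$. At larger radii gravity is repulsive, and it pays to move some of the exotic matter to the junction. For $-\Delta<A<0$, the optimal dust shell exactly cancels the repulsion behind it, and
\begin{equation}\label{mixed}
{\cal E}_{\rm V}=\frac{r_0g(r_0)}{2}-\frac{a^3-r_0^3}{6g(a)}\left(\frac{M}{a^2}-\frac{\Lambda a}{3}\right)^2.
\end{equation}
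For $A\leq-\Delta$, all of it goes to the junction in the limit, and ${\cal E}_{\rm V}=a\,(g(a)-H^2)/2$.

\subsubsection{Schwarzschild-anti de Sitter solution.}

For $\Lambda<0$ we have $A>0$, so
\begin{equation}
{\cal E}_{\rm V}=\frac{r_0}{2}-M+\frac{|\Lambda|r_0^3}{6}
\end{equation}
for all $a$. Equation (\ref{EKext}) holds if $a\leq2r_0$ or $\kappa\geq0$. In the remaining range we obtain only
\begin{equation}\label{sandwich}
\frac{r_0g(r_0)}{2}\leq{\cal E}_{\rm K}\leq r_0g(r_0)\,,
\end{equation}
where the upper bound is (\ref{trialK}) with $w=0$.

Some restriction on (\ref{EKext}) is necessary. At $r_0=r_b$ we have $\Delta=0$ and $\kappa=\Lambda a^2/3<0$, and (\ref{L}) is negative when $r_b/a$ is small enough. For $r_0$ slightly above $r_b$ we then have $F>0$, and moving the dust shell inwards lowers $E_{\rm K}$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Domain & ${\cal E}_{\rm V}$ & ${\cal E}_{\rm K}$\\
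\hline
$\Lambda=0$ & all $a$ & $r_0/2-M$ & (\ref{EKext})\\
\hline
 & $A\geq0$ & $r_0g(r_0)/2$ & (\ref{EKext})\\
$\Lambda>0$ & $-\Delta<A<0$ & (\ref{mixed}) & (\ref{EKext})\\
 & $A\leq-\Delta$ & $a(g(a)-H^2)/2$ & (\ref{EKext})\\
\hline
$\Lambda<0$ & $a\leq2r_0$ or $\kappa\geq0$ & $r_0g(r_0)/2$ & (\ref{EKext})\\
 & otherwise & $r_0g(r_0)/2$ & bounds (\ref{sandwich})\\
\hline
\end{tabular}
\caption{The least amount of exotic matter on one side of a wormhole with $M\geq0$ and $r_0>r_b$. The quantities $A$, $H$, $\Delta$ and $\kappa$ are evaluated on the outer side of the junction. For $r_0\leq r_b$ both infima vanish.}\label{t1}
\end{center}
\end{table}

\subsection{Prescribed surface stresses}\label{prescribed}

Finally, suppose that $\sigma$ and ${\cal P}$ are prescribed, as in \cite{Lobo}. By (\ref{lanczos}), this fixes the inner values $h^2=1-b(a)/a>0$ and $q=(2-\zeta)h$. Our results apply to these data and give the least exotic matter behind the shell. The only change is that the dust shell of section \ref{trial} is placed slightly inside $a$, which by continuity does not affect the infima.

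By (\ref{Bq}) and (\ref{threshold}), {\it a given shell can enclose a wormhole of throat radius $r_0=xa$ with arbitrarily little exotic matter if and only if}
\begin{equation}\label{criterion}
\left(1-\frac{b(a)}{a}\right)\left(3x^3+2(1-x^3)(2-\zeta)\right)\leq(1-x)^2(2+x)\,.
\end{equation}
When this fails, the least amounts are (\ref{resultV}) and (\ref{resultK}) under the stated conditions, with $m\geq0$ now reading $(2-\zeta)(1-b(a)/a)\leq1$. As a check, take the form function $b=r_0^2/r$ used in \cite{Lobo}, with constant $\Phi$. Its interior has $E_{\rm V}=r_0(1-x)$, while (\ref{resultV}) gives the smaller value ${\cal E}_{\rm V}=r_0(1-x)(3+x+x^2+x^3)/6$.

A shell obeying the WEC contributes nothing to (\ref{quantifiers}), so the interior behind it must supply at least the amount in table \ref{t1}. Such a shell raises $h$ and $q$ inwards. From (\ref{Bq}), $\partial B/\partial q>0$, and at fixed $q$
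\begin{equation}
h\,\frac{\partial B}{\partial h}=B+3x^3h^2+(1-x)^2(2+x)\,,
\end{equation}
which is positive when $B\geq0$. Hence, behind any fixed non-zero shell obeying the WEC, the criterion (\ref{criterion}) requires $r_0<r_b$ strictly.

Conversely, a shell with $\sigma=0$ and ${\cal P}<0$ can lower $q$ until $B$ is positive and arbitrarily small, for any $r_0>r_b$. Completing the wormhole as in section \ref{trial}, the radial NEC violation is confined to the throat and tends to zero in both measures. An integral of $\rho+p_r$ alone would therefore assign a negligible amount of exotic matter to a throat of any size, while missing the violation $\sigma+{\cal P}<0$ on the shell.

\section{Conclusion}

We have found the least NEC violation of a static, spherically symmetric wormhole with a given throat radius and a vacuum exterior of non-negative mass. Arbitrarily small amounts suffice precisely when the throat is no larger than the horizon of a black hole of the same mass, so the examples of \cite{VKD} sit at the largest possible radius. Beyond that radius the infimum is positive. It is given exactly by table \ref{t1} for the volume quantifier, and also for the Killing quantifier except in part of the anti-de Sitter range, where it is determined within a factor of two.

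Requiring the junction surface to obey the energy conditions never lowers the total, and the criterion (\ref{criterion}) identifies the shells that can enclose an almost ordinary interior. In the Killing measure the opposite choice is optimal whenever (\ref{EKext}) applies: the exotic matter lies on the junction as negative dust, around a region of vacuum energy.

We have imposed no equation of state, stability requirement or limit on the redshift. Such conditions can only increase the amounts found here, and the redshift at the throat diverges along the trial sequences with $w\uparrow\Delta$. The exact Killing minimum in the remaining anti-de Sitter range, and the validity of (\ref{penrose}) without spherical symmetry, are not settled by our argument.

\end{document}
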